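\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\Weyl}{\mathsf{W}}
\newcommand{\Ric}{\mathsf{Ric}}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\FG}{\mathsf{FG}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

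\begin{document}

\title[Einstein metrics with a twisting non-shearing congruence]{Einstein metrics with a twisting non-shearing congruence\\ in dimensions greater than four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify locally the Lorentzian Einstein metrics of any dimension greater than four that admit a twisting non-shearing congruence of null geodesics. No assumption is made on the Weyl tensor, on the rank of the twist, or on the parity of the dimension. Either the metric is of Taub--NUT type over an almost K\"ahler--Einstein manifold, or the congruence is generated by a conformal Killing field and the metric is built from a harmonic two-form of constant length. In dimension five there is exactly one such metric, a Ricci-flat plane wave.

We also show that the Weyl curvature condition assumed in Taghavi-Chabert's theorems on almost Einstein and almost (weakly) half-Einstein scales of perturbed Fefferman spaces follows from the existence of the scale. Finally, we disprove his conjectured characterisation of perturbed Fefferman spaces by the Fefferman--Graham obstruction tensor, in every even dimension greater than four.
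\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this article is the Einstein equation on a Lorentzian manifold foliated by null geodesics without shear. In dimension four, the Goldberg--Sachs theorem \cite{GS} says that the Weyl tensor of such a metric is algebraically special. When the congruence is twisting, its leaf space is a CR three-manifold, to which the field equations can be reduced \cite{LN}. The solutions include the Kerr metric, and their general form is not known.

In higher dimensions, the non-twisting congruences lead to the Kundt and Robinson--Trautman classes; see \cite{PO} for the latter. Twisting congruences have been studied under one of two conditions on the Weyl tensor. If $k$ is tangent to the congruence, these are
\begin{align}
\wt{\Weyl}(k,v,k,v)&=0 &&\text{for all $v\perp k$,}\label{eq:W1}\\
\wt{\Weyl}(k,v,k,\cdot)&=0 &&\text{for all $v\perp k$.}\label{eq:W2}
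\end{align}
Ortaggio, Pravda and Pravdov\'a \cite{OPP} showed that \eqref{eq:W1} forces the dimension to be even. Taghavi-Chabert \cite[Theorem~1.1]{TC22} proved that it holds precisely when the twist induces an almost CR structure on the leaf space. Under the stronger condition \eqref{eq:W2}, he found all the Einstein metrics \cite[Theorem~1.2]{TC22}. They are of Taub--NUT type \cite{BB,PP}, with an almost K\"ahler--Einstein base. Related results, for particular forms of the metric, were obtained in \cite{AGSS,GGSS}.

In \cite{TC}, Taghavi-Chabert recast this classification in terms of \emph{perturbed Fefferman spaces}, and extended it to certain subsystems of the Einstein equations. In particular, he showed that an almost Einstein scale on a perturbed Fefferman space of dimension greater than four comes from a CR--Einstein structure \cite[Theorem~6.15]{TC}. These results again assume \eqref{eq:W2}.

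For a general twisting non-shearing congruence, neither Weyl condition follows from the Einstein equations. Ortaggio and Srinivasan \cite[Appendix~C.2.2]{OS} pointed out that the Taub--NUT ansatz has a special branch of Einstein metrics, present in odd dimensions too, for which even \eqref{eq:W1} can fail. This leaves the question of which Einstein metrics occur when there is no ansatz and no Weyl condition.

We answer this question and settle two related problems. Our results are as follows.
\begin{enumerate}
\item Every Einstein metric of dimension $n+2\geq5$ with a twisting non-shearing congruence of null geodesics is locally of the form
\[
\sec^2\phi\,\bigl(2(\d u+A)\odot(\d\phi+F(\phi)(\d u+A))+h\bigr),
\]
where $h$ is a Riemannian metric in dimension $n$ for which $\d A$ is co-closed and of constant length. Either $h$ is almost K\"ahler--Einstein or $F$ is constant. Theorem \ref{thm:main} gives the necessary and sufficient conditions. Both families were known; what is new is that there are no others. In dimension five, only one metric remains (Corollary \ref{cor:five}).
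\item If \eqref{eq:W1} holds, then the weakest subsystem of the Einstein equations considered in \cite{TC}, the weakly half-Einstein condition, already implies \eqref{eq:W2} (Theorem \ref{thm:GS}). The Weyl hypothesis can therefore be deleted from \cite[Theorems~6.9, 6.13 and 6.15]{TC}.
\item Conjecture 5.14 of \cite{TC} predicts that two Weyl conditions and the vanishing of one component of the obstruction tensor lead to a perturbed Fefferman space with finitely many, explicitly listed, Fourier modes. It is false in every even dimension greater than four (Theorem \ref{thm:conj}).
\end{enumerate}

In \cite{TC22,TC}, condition \eqref{eq:W2} serves to eliminate the mixed components of the metric, denoted by $U$ below. Without it, the Einstein equations give a linear ordinary differential equation for $U$ along each geodesic, together with constraints that are quadratic in $U$. We continue $U$ to complex values of the parameter. The quadratic terms rule out exponential growth in the imaginary directions, and a monodromy argument and Liouville's theorem then show that $U$ is constant along the geodesics.

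The article is organised as follows. Section \ref{sec:optical} contains the curvature computations, and Section \ref{sec:rigidity} the argument just described. In Section \ref{sec:scales} we deduce the first two results. The counterexample is constructed in Section \ref{sec:FG}. Appendix \ref{app} proves a lemma on linear systems with parameters.

\section{Optical geometry}\label{sec:optical}
\subsection{Preliminaries}\label{sec:prelim}
We follow the terminology of \cite{FLT,TC}. Throughout, $(\wt{\mc M},\wt{\mbf c})$ is a smooth Lorentzian conformal manifold of dimension $n+2$, with $n\geq3$, and $\wt K$ is a null line distribution on it. We assume that $\wt K$ is tangent to a \emph{non-shearing congruence of null geodesics}: for $k\in\Gamma(\wt K)$ and $\wt g\in\wt{\mbf c}$, the restriction of $\mathsterling_k\wt g$ to $\wt K^\perp$ is a multiple of that of $\wt g$. The local leaf space $\mc M$ then inherits from $\wt K^\perp$ a distribution $H$ of rank $n$, with a positive definite conformal structure. We also assume that the congruence is \emph{twisting}, meaning that $\kappa\wedge\d\kappa$ vanishes nowhere when $\kappa$ is a one-form with kernel $H$. We do not assume that $H$ is contact.

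Our conventions are $\alpha\odot\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$ and $\d\alpha(X,Y)=X\alpha(Y)-Y\alpha(X)-\alpha([X,Y])$. Round and square brackets on indices denote symmetric and skew parts. We work locally and omit pullback symbols.

Choose a metric $h$ in the conformal class on $H$, with orthonormal frame $(e_i)$. Repeated indices are summed, and two-tensors on $H$ are treated as matrices, so that $h$ is the identity. Set $\tau=\frac12\d\kappa|_H$, and fix $\kappa$ up to sign by requiring
\begin{equation}\label{eq:norm}
|\tau|^2:=\tau_{ij}\tau_{ij}=n.
\end{equation}
Let $\wt g\in\wt{\mbf c}$ be the metric that restricts to $h$ on $\wt K^\perp$, and define $k\in\Gamma(\wt K)$ by $\wt g(k,\cdot)=\kappa$. We call $\wt g$ an \emph{adapted metric}. Rescaling $h$ rescales $\kappa$ and $\wt g$ by the same factor. Hence \emph{two adapted metrics differ by a factor that is constant along the congruence, and they define the same $k$ up to sign}.

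Choose a vector field $T$ on $\mc M$ with $\kappa(T)=1$, let $(\kappa,\theta^i)$ be dual to $(T,e_i)$, and extend $h$ as $\theta^i\otimes\theta^i$. A function $\phi$ with $k\phi=1$ identifies $\wt{\mc M}$ locally with the product of $\mc M$ and an interval. Then $k=\partial_\phi$ and
\begin{equation}\label{eq:adapted}
\wt g=2\kappa\odot(\d\phi+U_i\theta^i+F\kappa)+h
\end{equation}
for some functions $U_i$ and $F$ on $\wt{\mc M}$. A dot will denote $\partial_\phi$.

Suppose that $\tau^2=-h$, so that $n=2m$. Then $\tau$ defines an almost CR structure on $\mc M$, with contact form $\theta=\frac12\kappa$ and Levi form $h$. The preimage $\wt N$ of one of the two eigenbundles of $\tau$ is a totally null complex distribution of rank $m+1$. In \cite{TC}, this is called a \emph{twist-induced nearly Robinson geometry with non-shearing congruence}. The perturbed Fefferman metrics of \cite{TC} are adapted metrics of this kind on a circle bundle with angular coordinate $\phi$. They are obtained by adding $4\theta\odot\wt\xi$ to a $k$-invariant Fefferman metric, where $\wt\xi(k)=0$. The Fourier coefficients of $\wt\xi$ in $\phi$ are called its \emph{CR data}.

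\subsection{Connection and curvature}
Define functions $\Gamma_{ijl}=-\Gamma_{ilj}$, $a_i$, $b_{ij}$ and $S_{ij}$ on $\mc M$ by
\[
[e_i,e_j]=2\Gamma_{[ij]l}e_l-2\tau_{ij}T,\qquad [T,e_i]=b_{ij}e_j-a_iT,\qquad S_{ij}=b_{(ij)}.
\]
Thus $a=\d\kappa(T,\cdot)$ and $S=-\frac12\mathsterling_Th$. The formulae $D_{e_i}e_j=\Gamma_{ijl}e_l$ and $D_Te_j=b_{[jl]}e_l$ define a metric connection $D$ on $H$, independent of the orthonormal frame. We write $D_i=D_{e_i}$ and $(\dv\tau)_i=D_j\tau_{ij}$. On tensors that depend on $\phi$, the connection $D$ acts at fixed $\phi$.

The vector fields $k$, $E_i=e_i-U_ik$ and $L=T-Fk$ form a frame whose only non-zero products are $\wt g(k,L)=1$ and $\wt g(E_i,E_j)=h_{ij}$. Put
\begin{gather*}
p=\tfrac12(\dot U+a),\qquad q=\tfrac12(\dot U-a),\qquad B_{ij}=U_{[i}\dot U_{j]},\\
\omega_{ij}=F\tau_{ij}+D_{[i}U_{j]}-B_{ij},\qquad C_i=Fa_i-b_{ij}U_j+LU_i-E_iF.
\end{gather*}
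The brackets of the frame are
\begin{align*}
[k,E_i]&=-\dot U_ik, & [E_i,E_j]&=2\Gamma_{[ij]l}E_l-2\tau_{ij}L-2\omega_{ij}k,\\
[k,L]&=-\dot Fk, & [L,E_i]&=b_{ij}E_j-a_iL-C_ik.
\end{align*}
The following connection is metric and torsion-free, so it is the Levi-Civita connection of $\wt g$:
\begin{equation}\label{eq:LC}
\begin{gathered}
\wt\nabla_kk=0,\qquad \wt\nabla_{E_i}k=\tau_{il}E_l+q_ik,\qquad \wt\nabla_Lk=p_lE_l+\dot Fk,\\
\wt\nabla_kE_j=\tau_{jl}E_l-p_jk,\qquad \wt\nabla_{E_i}E_j=\Gamma_{ijl}E_l-\tau_{ij}L-(\omega-S)_{ij}k,\\
\wt\nabla_LE_j=(b_{[jl]}+\omega_{jl})E_l-p_jL-C_jk,\\
\wt\nabla_kL=p_lE_l,\qquad \wt\nabla_{E_i}L=(\omega-S)_{il}E_l-q_iL,\qquad \wt\nabla_LL=C_lE_l-\dot FL.
\end{gathered}
\end{equation}
We write $X\cdot Y=X_iY_i$. This product will later be extended complex \emph{bilinearly}.

\begin{lem}\label{lem:Ricci}
There is a symmetric tensor $R_{ij}$, independent of $\phi$, such that
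\begin{align*}
\wt\Ric(k,k)&=n,\\
\wt\Ric(E_i,k)&=\bigl(\tfrac12\ddot U-2\tau\dot U-\tau a+\dv\tau\bigr)_i,\\
\wt\Ric(E_i,E_j)&=R_{ij}+2D_{(i}p_{j)}-U_{(i}\ddot U_{j)}-2p_ip_j+4(\tau\omega)_{(ij)}-2(\tau S)_{(ij)},\\
\wt\Ric(L,k)&=\ddot F+D_ip_i-\tfrac12U\cdot\ddot U-2p\cdot p-\tr(\tau\omega).
\end{align*}
If $a=0$ and $S=0$, then $h$ descends to the local space of orbits of $T$, and $R$ is its Ricci tensor.
\end{lem}

\begin{proof}
We use the identity
\begin{equation}\label{eq:Ricid}
\wt\Ric(X,Y)=\dv(\wt\nabla_XY)-X(\dv Y)-\tr(\wt\nabla X\circ\wt\nabla Y).
\end{equation}
By \eqref{eq:LC},
\[
\dv k=0,\qquad \dv E_j=\Gamma_{ljl}-2p_j,\qquad \dv L=-\tr S-\dot F.
\]
Rotate $(e_i)$ so that $\Gamma_{ijl}$ and $b_{[ij]}$ vanish at a given point of $\mc M$. Over that point, \eqref{eq:LC} gives
\begin{gather*}
\tr(\wt\nabla k\circ\wt\nabla k)=-n,\qquad \tr(\wt\nabla E_i\circ\wt\nabla k)=(\tau\dot U)_i,\qquad \tr(\wt\nabla L\circ\wt\nabla k)=\tr(\tau\omega),\\
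\tr(\wt\nabla E_i\circ\wt\nabla E_j)=2p_ip_j-4(\tau\omega)_{(ij)}+2(\tau S)_{(ij)},\\
\dv(\wt\nabla_{E_i}k)=(\dv\tau-2\tau p+\tfrac12\ddot U)_i,\qquad \dv(\wt\nabla_Lk)=E_ip_i-2p\cdot p+\ddot F.
\end{gather*}
Moreover, $E_ip_j=D_ip_j-\frac12U_i\ddot U_j$, and the symmetric part of $\dv(\wt\nabla_{E_i}E_j)$ is $e_l\Gamma_{(ij)l}$. Substitution into \eqref{eq:Ricid} yields the four formulae, with $R_{ij}$ the symmetric part of $e_l\Gamma_{ijl}-e_i\Gamma_{ljl}$. For the last claim, lift $(e_i)$ from the orbit space and apply \eqref{eq:Ricid} there.
\end{proof}

The Schouten tensor of $\wt g$ satisfies $\wt\Rho(k,k)=1$ and $\wt\Rho(E_i,k)=\frac1n\wt\Ric(E_i,k)$. The curvature operator $[\wt\nabla_{E_i},\wt\nabla_k]-\wt\nabla_{[E_i,k]}$ sends $k$ to $-\wt\nabla_k(\tau_{il}E_l+q_ik)$. Subtracting the Schouten part, we obtain
\begin{equation}\label{eq:Weyl}
\wt\Weyl(E_i,k)k=-(\tau^2+h)_{ij}E_j+\Bigl((\tau p)_i-\tfrac12\ddot U_i+\tfrac1n\wt\Ric(E_i,k)\Bigr)k.
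\end{equation}
So \eqref{eq:W1} is equivalent to $\tau^2=-h$, as shown in \cite{TC22}, and \eqref{eq:W2} is equivalent to the vanishing of \eqref{eq:Weyl}.

\subsection{The conformal factor}
The Ricci tensor of $\wh g=\sigma^{-2}\wt g$ is
\begin{equation}\label{eq:confRic}
\wh\Ric=\wt\Ric+n\sigma^{-1}\wt\nabla\d\sigma+\bigl(\sigma^{-1}\wt\Delta\sigma-(n+1)\sigma^{-2}\wt g^{-1}(\d\sigma,\d\sigma)\bigr)\wt g,
\end{equation}
where $\wt\Delta=\wt\nabla^a\wt\nabla_a$. The next lemma is proved in \cite{LN} and \cite[Proposition~6.1]{TC} when $\tau^2=-h$, and the same argument works in general.

\begin{lem}\label{lem:scale}
If $\wh g\in\wt{\mbf c}$ satisfies $\wh\Ric(k,k)=0$, then locally the adapted metric and the parameter can be chosen so that $\wh g=\sec^2\phi\cdot\wt g$ with $|\phi|<\frac\pi2$.
\end{lem}

\begin{proof}
Write $\wh g=\sigma^{-2}\wt g$ with $\sigma>0$. By \eqref{eq:confRic} and Lemma \ref{lem:Ricci}, $\ddot\sigma+\sigma=0$. Hence $\sigma=\varrho\cos(\phi-\phi_0)$ for functions $\varrho>0$ and $\phi_0$ on $\mc M$, with $|\phi-\phi_0|<\frac\pi2$. Replace $\wt g$ by $\varrho^{-2}\wt g$ and $\phi$ by $\phi-\phi_0$.
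\end{proof}

With this choice, and with $t=\tan\phi$, the tensor $\wh\Ric$ differs by a multiple of $\wt g$ from
\[
\mc E:=\wt\Ric-n\,\d\phi\otimes\d\phi-nt\,\wt\nabla\d\phi.
\]
Since $E_i\phi=-U_i$ and $L\phi=-F$, equations \eqref{eq:LC} give
\begin{gather*}
\wt\nabla\d\phi(k,k)=0,\qquad \wt\nabla\d\phi(E_i,k)=(\tau U-q)_i,\qquad \wt\nabla\d\phi(L,k)=p\cdot U-\dot F,\\
\wt\nabla\d\phi(E_i,E_j)=U_{(i}\dot U_{j)}-D_{(i}U_{j)}-S_{ij}.
\end{gather*}
Thus $\mc E(k,k)=0$, and the equations $\mc E(E_i,k)=0$ are equivalent to
\begin{equation}\label{eq:ODE}
\ddot U+(nt-4\tau)\dot U+2n(1-t\tau)U=(nt+2\tau)a-2\dv\tau.
\end{equation}
We shall also need the components
\begin{align}
\mc E_{ij}&:=\mc E(E_i,E_j)=4F(\tau^2)_{ij}+Q_{ij}+\ell_{ij},\label{eq:Eij}\\
\mu&:=\mc E(L,k)=\ddot F+nt\dot F+2nF+Q_0+\ell_0.\label{eq:mu}
\end{align}
Here the terms quadratic in $U$ are
\begin{align*}
Q_{ij}&=-U_{(i}\ddot U_{j)}-\tfrac12\dot U_i\dot U_j-nU_iU_j-ntU_{(i}\dot U_{j)}-4(\tau B)_{(ij)},\\
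Q_0&=-\tfrac12U\cdot\ddot U-\tfrac12\dot U\cdot\dot U-\tfrac n2t\,U\cdot\dot U+\tr(\tau B).
\end{align*}
The remainders $\ell_{ij}$ and $\ell_0$ do not involve $F$. They are affine in $(U,\dot U,DU,D\dot U)$, with coefficients that are smooth on $\mc M$ and affine in $t$.

\section{Rigidity along the congruence}\label{sec:rigidity}
We want to compare the quadratic terms in \eqref{eq:Eij} and \eqref{eq:mu} with the remainders as $\phi\to\ii\infty$. The remainders contain derivatives of $U$ across the geodesics, and on a given geodesic these may grow faster than $U$. The following lemma selects a geodesic on which the quadratic terms dominate. Its proof is in Appendix \ref{app}.

\begin{lem}\label{lem:growth}
Let $\mc V\subset\R^d$ be open. Let $\mbf A(x,z)$ be a complex matrix and $\mbf f(x,z)$ a complex vector, both smooth in $x\in\mc V$ and affine in $z$. Suppose that each $\mbf A(x,1)$ is diagonalisable with real eigenvalues. Let $Y(x,y)$ be a smooth solution on $\mc V\times[0,\infty)$ of
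\[
\partial_yY=\mbf A(x,\tanh y)Y+\mbf f(x,\tanh y),
\]
and set $\gamma(x)=\limsup_{y\to\infty}y^{-1}\log(1+|Y(x,y)|)$. If this function is not identically zero, then there is a point $x_0$, with $\gamma:=\gamma(x_0)>0$, such that as $y\to\infty$,
\begin{enumerate}
\item $\e^{-\gamma y}Y(x_0,y)$ tends to a non-zero eigenvector of $\mbf A(x_0,1)$ with eigenvalue $\gamma$;
\item $\partial_xY(x_0,y)=o(\e^{2\gamma y})$.
\end{enumerate}
\end{lem}

\begin{prop}\label{prop:rigid}
Let $n\geq3$. Suppose that \eqref{eq:ODE} holds, together with one of the following:
\begin{enumerate}
\item[\rm(a)] $\mc E_{ij}=\mu h_{ij}$;
\item[\rm(b)] $\tau^2=-h$, and $\mc E_{ij}Z_iZ_j=0$ for every complex eigenvector $Z$ of $\tau$.
\end{enumerate}
Then $\dot U=0$. Moreover, $T$ can be chosen so that $U=0$, and then $a=0$ and $\dv\tau=0$.
\end{prop}

\begin{proof}
The eigenvalues of $\tau$ have the form $\ii s$ with $s$ real. The non-zero ones occur in conjugate pairs, so \eqref{eq:norm} gives
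\begin{equation}\label{eq:sbound}
2s^2\leq n.
\end{equation}
An eigenvector $Z$ with non-zero eigenvalue satisfies $Z\cdot Z=0$ and $Z\cdot\tau^2Z=0$. In particular, condition (b) does not involve $F$.

\smallskip\noindent\emph{Step 1: analytic continuation.}
Equation \eqref{eq:ODE} is linear, with coefficients holomorphic on $\Omega=\C\setminus(\frac\pi2+\pi\Z)$. Hence $U$ continues holomorphically in $\phi$ along every path in $\Omega$, smoothly in $x\in\mc M$. In case (a) the same is true of $F$, because the trace of (a) expresses $\ddot F+nt\dot F+2(n+2)F$ in terms of $U$ and its derivatives. By the identity theorem, the assumed equations persist under continuation.

Let $\Sigma=\{|\operatorname{Re}\phi|<\frac\pi2\}$. By a \emph{branch} we mean a function on $\mc M\times\Sigma$ obtained by continuing $U$ along a path ending in some strip $\Sigma+j\pi$, and then translating by $-j\pi$. In case (a), we carry $F$ along with $U$. Since $t$ has period $\pi$, every branch satisfies the assumed equations. Since the original data are real, $\overline{U(x,\bar\phi)}$ is a branch whenever $U$ is.

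On the line $\phi=\ii y$ we have $t=\ii\tanh y$. There, \eqref{eq:ODE} is a system for $Y=(U,\partial_yU)$ of the form considered in Lemma \ref{lem:growth}. At a fixed $x$, it decouples in an eigenbasis of $\tau$. The homogeneous equation for a component $u$ with eigenvalue $\ii s$ is
\begin{equation}\label{eq:scalar}
u''=(n\tanh y-4s)u'+2n(1+s\tanh y)u.
\end{equation}
Its characteristic equation at $y=\infty$ is
\begin{equation}\label{eq:char}
\gamma^2-n\gamma-2n+2s(2\gamma-n)=0.
\end{equation}
The discriminant is $n^2+8n+16s^2>0$, so the hypothesis of Lemma \ref{lem:growth} is met. Note that $\gamma=\frac n2$ is never a root. Hence a root $\gamma$ determines $s$.

\smallskip\noindent\emph{Step 2: no branch grows exponentially.}
We claim that for every branch, every $x$ and every $\varepsilon>0$,
\begin{equation}\label{eq:subexp}
|U(x,\ii y)|+|\dot U(x,\ii y)|=O(\e^{\varepsilon|y|})\qquad\text{as }y\to\pm\infty.
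\end{equation}
By reflection, it suffices to treat $y\to+\infty$. Suppose that the claim fails, and work at the point $x_0$ given by Lemma \ref{lem:growth}. For some $\gamma>0$ and $X\neq0$, the lemma and \eqref{eq:ODE} give
\[
\e^{-\gamma y}(U,\dot U,\ddot U)\to(X,-\ii\gamma X,-\gamma^2X),\qquad \ell_{ij},\,\ell_0=o(\e^{2\gamma y}).
\]
As $\gamma$ determines $s$, we have $\tau X=\ii sX$, where $\gamma$ and $s$ satisfy \eqref{eq:char}. Also, $t\to\ii$ and $B=o(\e^{2\gamma y})$. Therefore
\begin{equation}\label{eq:limits}
\e^{-2\gamma y}Q_{ij}\to cX_iX_j,\qquad \e^{-2\gamma y}Q_0\to\tfrac12\gamma(2\gamma-n)\,X\cdot X,
\end{equation}
where
\begin{equation}\label{eq:c}
2c=3\gamma^2-2n\gamma-2n=(\gamma-2s)(2\gamma-n).
\end{equation}
The second equality is a rearrangement of \eqref{eq:char}.

We check that $c\neq0$. Otherwise $\gamma=2s$, and \eqref{eq:sbound} gives $2n(\gamma+1)=3\gamma^2\leq6n$. Thus $\gamma\leq2$, and $2n=3\gamma^2/(\gamma+1)\leq4$, contrary to $n\geq3$.

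Suppose that $s\neq0$, as is always so in case (b). The conjugate $Z=\overline X$ is an eigenvector of $\tau$ with non-zero eigenvalue, so $\mc E_{ij}Z_iZ_j=0$ in both cases. The term in $F$ drops out of this equation. Multiplying by $\e^{-2\gamma y}$ and passing to the limit, we find $c(X\cdot\overline X)^2=0$, which is impossible.

Suppose now that $s=0$, so that we are in case (a). Since $\tau$ is non-zero and has a kernel, $\tau^2$ and $h$ are linearly independent. By (a), \eqref{eq:Eij} and \eqref{eq:limits}, the functions $\e^{-2\gamma y}F$ and $\e^{-2\gamma y}\mu$ therefore have limits $F_\infty$ and $\mu_\infty$, and
\begin{equation}\label{eq:rankone}
c\,X\otimes X+4F_\infty\tau^2=\mu_\infty h.
\end{equation}
Applying both sides to $X$ gives $\mu_\infty=c\,X\cdot X$. By \eqref{eq:limits} and \eqref{eq:c} with $s=0$, this is also the limit of $\e^{-2\gamma y}Q_0$. So by \eqref{eq:mu}, the function $f(y)=F(x_0,\ii y)$ satisfies
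\[
-f''+n\tanh y\,f'+2nf=o(\e^{2\gamma y}).
\]
As $r\to\infty$, the functions $\e^{-2\gamma r}f(y+r)$ converge locally uniformly to $F_\infty\e^{2\gamma y}$. Passing to the limit in the sense of distributions and using \eqref{eq:char}, we obtain
\[
0=(-4\gamma^2+2n\gamma+2n)F_\infty=-2(\gamma^2+n)F_\infty.
\]
Hence $F_\infty=0$, and \eqref{eq:rankone} equates a matrix of rank one with a multiple of the identity. This contradiction proves \eqref{eq:subexp}.

\smallskip\noindent\emph{Step 3: all branches coincide.}
Fix $x$. A component $u$ of the difference of two branches solves \eqref{eq:scalar}. Then $v=\e^{2sy}u$ satisfies
\[
v''=n\tanh y\,v'+\nu^2v,\qquad \nu=\sqrt{2n+4s^2},
\]
and $|v|+|v'|=O(\e^{(2|s|+\varepsilon)|y|})$ by \eqref{eq:subexp}. Suppose that $v$ is not identically zero. Taking its real or imaginary part, we may assume that $v$ is real. The equation is invariant under $v\mapsto-v$ and $y\mapsto-y$, so we may also assume that $v(0),v'(0)\geq0$. Then $v$ and $v'$ are positive for $y>0$. The function $w=v'+\nu v$ thus satisfies $w(0)>0$ and $w'\geq\nu w$ for $y\geq0$. Since $\nu>2|s|$, this contradicts the growth bound.

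\smallskip\noindent\emph{Step 4: Liouville's theorem.}
By Step 3, $U(x,\cdot)$ is single-valued on $\Omega$ and has period $\pi$. It is therefore a holomorphic function of $\zeta=\e^{2\ii\phi}\in\C\setminus\{0,-1\}$. Since $\partial_\phi=2\ii\zeta\partial_\zeta$ and $t=\ii(1-\zeta)/(1+\zeta)$, the first-order linear system for $(U,\dot U,1)$ has at most simple poles at $\zeta=0,-1,\infty$. These are regular singular points \cite[Chapter~4]{CL}, so the single-valued solution $U$ is meromorphic at each of them.

The bound \eqref{eq:subexp} excludes poles at $0$ and $\infty$. Suppose that $U$ has leading term $X(\phi-\frac\pi2)^{-j}$ at $\phi=\frac\pi2$, with $j\geq1$. Then the left-hand side of \eqref{eq:ODE} has leading term $j(j+n+1)X(\phi-\frac\pi2)^{-j-2}$, whereas the right-hand side has at most a simple pole. So $U$ has no pole on the Riemann sphere, and $\dot U=0$.

Finally, replace $T$ by $T-U_ie_i$. This replaces $\theta^i$ by $\theta^i+U_i\kappa$, and puts \eqref{eq:adapted} in the same form with $U=0$. Equation \eqref{eq:ODE} becomes $(nt+2\tau)a=2\dv\tau$ for all $t$ in an interval, whence $a=0$ and $\dv\tau=0$.
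\end{proof}

\begin{rem}
When $n=2$, the constant $c$ vanishes for $s=1$ and $\gamma=2$. This is the growth rate of the solution $(2+\e^{-2\ii\phi})X$ of the homogeneous form of \eqref{eq:ODE}, where $\tau X=\ii X$. The proof therefore breaks down in dimension four.
\end{rem}

\section{Distinguished almost Lorentzian scales}\label{sec:scales}
\subsection{Almost weakly half-Einstein scales}
Suppose that $\tau^2=-h$. Following \cite{TC}, a metric in $\wt{\mbf c}$ is \emph{weakly half-Einstein} if its Ricci tensor vanishes on $\wt N\times\wt N$. An \emph{almost weakly half-Einstein scale} is a conformal density of weight one whose zero set is empty or a hypersurface, off which it defines such a metric; see \cite[Section~3.5]{TC}. Almost half-Einstein, almost pure radiation and almost Einstein scales are special cases.

\begin{thm}\label{thm:GS}
Let $(\wt{\mc M},\wt{\mbf c})$ have dimension greater than four and carry a twisting non-shearing congruence of null geodesics satisfying \eqref{eq:W1}. For instance, it may be any perturbed Fefferman space of dimension greater than four. If it admits an almost weakly half-Einstein scale, then its Weyl tensor satisfies \eqref{eq:W2}.
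\end{thm}

\begin{proof}
By continuity, we may work off the zero set of the scale, where we have a weakly half-Einstein metric $\wh g$. Since $k\in\Gamma(\wt N)$, Lemma \ref{lem:scale} applies. As $\wt N$ is totally null, $\mc E$ vanishes on $\wt N\times\wt N$, and also on its complex conjugate. This gives \eqref{eq:ODE} and condition (b) of Proposition \ref{prop:rigid}. So we may take $U=0$, $a=0$ and $\dv\tau=0$. Then $p=0$ and $\wt\Ric(E_i,k)=0$, and \eqref{eq:Weyl} vanishes.
\end{proof}

\begin{cor}\label{cor:Fefferman}
Propositions 6.8 and 6.10 and Theorems 6.9, 6.13 and 6.15 of \cite{TC} hold without their hypothesis on the Weyl tensor. In particular, every almost Einstein scale on a perturbed Fefferman space of dimension greater than four arises from a CR--Einstein structure.
\end{cor}

\begin{proof}
Each of these statements is an equivalence proved under \eqref{eq:W2}. One side provides an almost weakly half-Einstein scale, and so implies \eqref{eq:W2} by Theorem \ref{thm:GS}. The other side provides an adapted metric with $\dot U=0$, and so implies \eqref{eq:W2} by \cite[Proposition~5.8]{TC}.
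\end{proof}

\subsection{Einstein metrics}
We now drop all assumptions on $\tau$ and state the classification.

\begin{thm}\label{thm:main}
Let $(\wt{\mc M},\wh g)$ be a connected Lorentzian manifold of dimension $n+2\geq5$, and let $\wt K$ be tangent to a twisting non-shearing congruence of null geodesics. The following are equivalent.
\begin{enumerate}
\item The metric $\wh g$ is Einstein.
\item The trace-free Ricci tensor of $\wh g$ is a multiple of $\kappa\otimes\kappa$, where $\kappa$ has kernel $\wt K^\perp$.
\item Near each point, $\wt K$ is spanned by $\partial_\phi$ and
\begin{equation}\label{eq:model}
\wh g=\sec^2\phi\,\bigl(2\kappa\odot(\d\phi+F(\phi)\kappa)+h\bigr),\qquad \kappa=\d u+A.
\end{equation}
Here $(\ul{\mc M},h)$ is a Riemannian $n$-manifold with Ricci tensor $\ul\Ric$, and $A$ is a one-form on $\ul{\mc M}$ such that $\tau=\frac12\d A$ is co-closed with $|\tau|^2=n$. In addition, one of the following holds:
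\begin{enumerate}
\item[\rm(I)] $\tau^2=-h$ and $\ul\Ric=\rho h$ for a constant $\rho$, so that $\ul{\mc M}$ is almost K\"ahler--Einstein, and
\begin{equation}\label{eq:F}
\ddot F+n\tan\phi\,\dot F+2(n+2)F=\rho\,;
\end{equation}
\item[\rm(II)] $F$ is constant and $\ul\Ric=2F(nh-2\tau^2)$.
\end{enumerate}
\end{enumerate}
In case {\rm(II)}, put $\rho=2(n+2)F$. Then in both cases $\wh\Ric=\Lambda\wh g$, where
\begin{equation}\label{eq:Lambda}
\Lambda\sec^2\phi=\rho+2\tan\phi\,\dot F+2\bigl((n+1)\tan^2\phi-1\bigr)F.
\end{equation}
In case {\rm(II)}, this reads $\Lambda=2(n+1)F$.
\end{thm}

\begin{proof}
Clearly (1) implies (2). Assume (2). By Lemma \ref{lem:scale}, we may write $\wh g=\sec^2\phi\cdot\wt g$, and then $\mc E-\mu\wt g$ is a multiple of $\kappa\otimes\kappa$. Case (a) of Proposition \ref{prop:rigid} allows us to take $U=0$, $a=0$ and $\dv\tau=0$. By Lemma \ref{lem:Ricci}, the equation $\mc E_{ij}=\mu h_{ij}$ becomes
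\begin{equation}\label{eq:screen}
R_{ij}-2(\tau S)_{(ij)}+ntS_{ij}+4F(\tau^2)_{ij}=(\ddot F+nt\dot F+2nF)h_{ij}.
\end{equation}
With $\rho=\frac1n\tr R$, its trace is
\begin{equation}\label{eq:trace}
\ddot F+nt\dot F+2(n+2)F=\rho+t\tr S.
\end{equation}

We first show that $S=0$. Let a ring denote the trace-free part. At a point of $\mc M$ where $(\tau^2)_\circ\neq0$, the trace-free part of \eqref{eq:screen} shows that $F=F_0+F_1t$, with $F_0$ and $F_1$ independent of $\phi$. The coefficient of $t^3$ in \eqref{eq:trace} is then $(n+2)F_1$, so $F_1=0$. Thus $F(\tau^2)_\circ$ is independent of $\phi$ at every point of $\mc M$, and \eqref{eq:screen} gives $S_\circ=0$. Since $a=0$, the flow of $T$ preserves $\kappa$, and hence $\tau$. Differentiating \eqref{eq:norm} along $T$ then gives $\tr(S\tau^2)=0$. It follows that $S=0$.

Consequently, $h$ and $\tau$ descend to the local space $\ul{\mc M}$ of orbits of $T$. We may write $T=\partial_u$ and $\kappa=\d u+A$, where $\d A=2\tau$ is co-closed, and $R=\ul\Ric$. Lift $(e_i)$ from $\ul{\mc M}$, so that $b=0$.

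Next we show that $F$ depends on $\phi$ alone. Put $V_i=e_iF$. In \eqref{eq:LC} we now have $p=q=0$, $\omega=F\tau$ and $C=-V$. At a point where $\Gamma=0$,
\[
\dv(\wt\nabla_{E_i}L)=(\tau V)_i,\qquad E_i(\dv L)=-\dot V_i,\qquad \tr(\wt\nabla E_i\circ\wt\nabla L)=-(\tau V)_i,
\]
and $\wt\nabla\d\phi(E_i,L)=-V_i$. By \eqref{eq:Ricid},
\begin{equation}\label{eq:EiL}
\mc E(E_i,L)=\bigl(\dot V+(nt+2\tau)V\bigr)_i.
\end{equation}
This vanishes, so $V=\cos^n\phi\,\e^{-2\phi\tau}V_0$ with $V_0$ independent of $\phi$. Applying $e_i$ to \eqref{eq:trace}, we obtain
\[
\bigl((-nt^2+2nt\tau+4\tau^2+n+4)V\bigr)_i=e_i\rho.
\]
By analyticity, this holds for all $|\phi|<\frac\pi2$. As $n\geq3$, the left-hand side tends to zero when $\phi\to\frac\pi2$, so $e_i\rho=0$. The matrix acting on $V$ is invertible for $\phi$ near $\frac\pi2$, so $V=0$. Since $\tau\neq0$, the vector fields $e_i$ and their brackets span $T\mc M$. Hence $\rho$ is constant and $F=F(\phi)$.

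Equation \eqref{eq:trace} is now \eqref{eq:F}, and \eqref{eq:screen} reduces to
\begin{equation}\label{eq:base}
\ul\Ric-\rho h+4F(\tau^2+h)=0.
\end{equation}
If $F$ is not constant, this forces (I). If $F$ is constant, then $\rho=2(n+2)F$ by \eqref{eq:F}, and \eqref{eq:base} is (II). This proves (3).

Finally, assume (3). Then \eqref{eq:F} and \eqref{eq:base} hold in both cases. The metric $\wt g=\cos^2\phi\cdot\wh g$ is adapted, and $U$, $a$, $S$ and $\dv\tau$ vanish for $T=\partial_u$. By \eqref{eq:ODE}, \eqref{eq:screen} and \eqref{eq:EiL}, all components of $\mc E-(\rho-4F)\wt g$ vanish, except possibly the one on $(L,L)$. For that one, $\wt\nabla_LL=-\dot FL$, $\dv L=-\dot F$ and $\tr(\wt\nabla L\circ\wt\nabla L)=\dot F^2-nF^2$. Hence $\wt\Ric(L,L)=nF^2$ and $\wt\nabla\d\phi(L,L)=0$, so $\mc E(L,L)=0$. Thus $\wh g$ is Einstein. Formula \eqref{eq:Lambda} follows from \eqref{eq:confRic}, since $\wt g^{-1}(\d\phi,\d\phi)=-2F$ and $\wt\Delta\phi=-2\dot F$.
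\end{proof}

The Kerr metric shows that the theorem does not extend to dimension four. In higher dimensions, it gives the following counterpart of the Goldberg--Sachs theorem.

\begin{cor}
Consider a twisting non-shearing congruence of null geodesics on an Einstein manifold of dimension greater than four. Near each point, either \eqref{eq:W2} holds, or the congruence is generated by a conformal Killing field. In odd dimensions, the second alternative always holds.
\end{cor}

\begin{proof}
In case (I), $n$ is even and \eqref{eq:Weyl} vanishes. In case (II), $\partial_\phi$ is a Killing field of $\wt g$.
\end{proof}

\begin{rem}
The metrics of case (I) are those of \cite[Theorem~1.2]{TC22}, where $2F$ is given explicitly as a trigonometric polynomial. Case (II) corresponds to the special branch of \cite[Appendix~C.2.2]{OS}. If $F\neq0$ in case (II), then with $u'=u+\frac{\phi}{2F}$,
\[
\wh g=\sec^2\phi\,\bigl(-\tfrac1{2F}\d\phi^2+g'\bigr),\qquad g'=2F(\d u'+A)^2+h.
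\]
Here $g'$ is Einstein with constant $2nF$, and has a Killing field of constant non-zero length.

Case (II) contains metrics that violate \eqref{eq:W1} for every $n\geq3$: take $F=0$, $h$ flat, and $\tau$ constant of rank two. For $n\geq4$ there are such metrics for every value of $\Lambda$. Take the product of a surface of Gauss curvature $4nF$ and an $(n-2)$-dimensional space form with Einstein constant $2nF$, and let $\tau$ be $\sqrt{n/2}$ times the area form of the surface.
\end{rem}

\subsection{Dimension five}
When $n=3$, the equations on $\ul{\mc M}$ can be solved completely.

\begin{cor}\label{cor:five}
Up to local isometry, the only five-dimensional Einstein metric that admits a twisting non-shearing congruence of null geodesics is the Ricci-flat plane wave
\[
\sec^2\phi\,\bigl(2\,\d\phi\odot(\d u+\sqrt6\,x\,\d y)+\d x^2+\d y^2+\d z^2\bigr).
\]
\end{cor}

\begin{proof}
We are in case (II) of Theorem \ref{thm:main}. Write $\tau=\sqrt{3/2}\,{*\xi}$, where $\xi$ is a closed and co-closed one-form of unit length. Then $\ul\Ric=6F(2h-\xi\otimes\xi)$. Locally $\xi=\d z$, and the level surfaces of $z$ are minimal, with second fundamental form $\Pi=D\xi$. The Bochner formula gives $|\Pi|^2=-\ul\Ric(\xi,\xi)=-6F$. By the Gauss equation, each level surface has scalar curvature
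\[
\tr\ul\Ric-2\,\ul\Ric(\xi,\xi)-|\Pi|^2=24F.
\]
By the Codazzi equation, $\Pi$ is divergence-free on each level surface. Being trace-free, it is the real part of a holomorphic quadratic differential. If $F\neq0$, this differential has constant non-zero length, so the surface is flat, a contradiction. Hence $F=0$, the metric $h$ is flat, and $\xi$ is parallel. This gives the stated metric, which is Ricci-flat by Theorem \ref{thm:main}.
\end{proof}

\section{The Fefferman--Graham obstruction tensor}\label{sec:FG}
Let $n=2m\geq4$, and let $\wt\FG$ be the obstruction tensor of $\wt{\mbf c}$. By \cite[Theorem~2.1]{GH}, it is a natural polynomial tensor of conformal weight $-2m$ which, suitably normalised, has the form
\begin{equation}\label{eq:GH}
\wt\FG_{ab}=\wt\Delta^{m-1}\bigl(\wt\Delta\wt\Rho_{ab}-\wt\nabla_a\wt\nabla_b\wt\Rho_c{}^c\bigr)+\cdots.
\end{equation}
The omitted terms are at least quadratic in the curvature and involve fewer derivatives. Consider the conditions
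\begin{equation}\label{eq:conjhyp}
\wt\Weyl_{abcd}k^av^bk^c=0,\qquad \wt\Weyl_{abcd}k^av^b\wt\nabla^ck^d=0,\qquad \wt\FG_{ab}k^ak^b=0,
\end{equation}
for all $v\in\Gamma(\wt K^\perp)$. Conjecture 5.14 of \cite{TC} asserts that under these conditions, $(\wt{\mc M},\wt{\mbf c},\wt K)$ is locally conformally isometric to a perturbed Fefferman space whose CR data involve only the modes $\e^{2\ii j\phi}$ with $|j|\leq m+1$. The isometry is understood to take the congruence to the fibres. In fact, the conditions give no bound on the modes.

\begin{thm}\label{thm:conj}
For every $m\geq2$, there is a real-analytic conformal structure near the origin $o$ of $\R^{2m+2}$, with a twisting non-shearing congruence of null geodesics satisfying \eqref{eq:conjhyp}, that has the following property. No neighbourhood of $o$ is conformally isometric, by a map taking the congruence to the fibres, to an open subset of a perturbed Fefferman space with finitely many non-zero Fourier modes.
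\end{thm}

\begin{proof}
Take coordinates $(\phi,u,x^1,\ldots,x^{2m})$ and a constant skew matrix $\tau$ whose square is minus the identity. For any function $F$ of all the coordinates, set
\[
\wt g_F=2\kappa\odot(\d\phi+F\kappa)+\d x^i\otimes\d x^i,\qquad \kappa=\d u+\tau_{ij}x^i\d x^j.
\]
This is an adapted metric for which $U$, $a$, $b$, $\Gamma$ and $D\tau$ vanish. The first condition in \eqref{eq:conjhyp} holds by \eqref{eq:Weyl}. By \eqref{eq:LC}, $\wt\nabla\kappa=\tau+\dot F\kappa\otimes\kappa$, and the curvature tensor vanishes on $(E_i,E_j,k,E_l)$. Since $\wt\Rho(E_i,k)=0$, so does the Weyl tensor. This gives the second condition.

It remains to solve the scalar equation $\mc N[F]:=\wt\FG(k,k)=0$. By Lemma \ref{lem:Ricci},
\[
\wt\Rho(k,k)=1,\qquad \wt\Rho_c{}^c=\tfrac1{n+1}(\ddot F-nF).
\]
As $k$ is a coordinate vector field, \eqref{eq:GH} gives
\begin{equation}\label{eq:symbol}
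\mc N[F]=-\tfrac1{n+1}\wt\Delta^{m-1}\partial_\phi^4F+\cdots,
\end{equation}
where the omitted terms are polynomial in the coordinates and in the derivatives of $F$ of order at most $2m+1$.

Suppose that $F(o)=\frac12$. Then $\wt g_F^{-1}(\d\phi,\d\phi)=-1$ at $o$, so the equation can be solved for $\partial_\phi^{2m+2}F$. By the Cauchy--Kovalevskaya theorem, for each analytic germ $G$ with $G(o)=\frac12$, there is a unique analytic germ $F_G$ with
\[
\mc N[F_G]=0,\qquad F_G-G=O(\phi^{2m+2}).
\]
Let $N\geq2m+2$. The Cauchy--Kovalevskaya recursion determines the $N$-jet of $F_G$ at $o$ uniquely from the $N$-jet of $G$ and the vanishing of the $(N-2m-2)$-jet of $\mc N[F_G]$.

Now put $\psi=\phi+x^1$, so that $\d\psi$ is null at $o$. By \eqref{eq:symbol}, adding $\psi^N$ to $F$ changes the $(N-2m-2)$-jet of $\mc N[F]$ by a constant multiple of
\[
\bigl(\wt g_F^{-1}(\d\psi,\d\psi)|_o\bigr)^{m-1}\psi^{N-2m-2}.
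\]
This is zero because $m\geq2$. Hence $F_{G+\psi^N}$ and $F_G+\psi^N$ have the same $N$-jet at $o$.

Let $P_r(z)=z\prod_{j=1}^r(z^2+j^2)$, and consider the convergent series
\[
G=\tfrac12+\sum_{r>m}\epsilon_r\psi^{2r+1},\qquad \epsilon_r\in\{0,1\}.
\]
For $r>m$, the number $(P_r(\partial_\phi)F_G)(o)$ depends only on $\epsilon_{m+1},\ldots,\epsilon_r$. It increases by $(2r+1)!$ when $\epsilon_r$ is changed from $0$ to $1$. We can therefore choose the $\epsilon_r$ successively so that all these numbers are non-zero. Set $F=F_G$.

A perturbed Fefferman metric with finitely many modes is an adapted metric annihilated by $P_r(\mathsterling_k)$ for all large $r$. The polynomial $P_r$ is odd. So by Section \ref{sec:prelim}, this property holds for every adapted metric in the same conformal class, and is preserved by conformal isometries that respect the congruence. But
\[
P_r(\mathsterling_k)\wt g_F=2\bigl(P_r(\partial_\phi)F\bigr)\,\kappa\otimes\kappa
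\]
is non-zero at $o$ for every $r>m$.
\end{proof}

\begin{rem}
For $m=1$, the wave operator is absent from \eqref{eq:symbol}, and the construction fails. This agrees with the four-dimensional result \cite[Theorem~5.6]{TC3} on which the conjecture was modelled.
\end{rem}

\appendix
\section{Proof of Lemma \ref{lem:growth}}\label{app}
We use the standard methods of asymptotic integration and of stable manifolds; compare \cite[Chapters~3 and 13]{CL}.

Replace $\mc V$ by a relatively compact open subset on which $\gamma(x)$ is not identically zero. By Gr\"onwall's inequality, $\gamma^*=\sup_{\mc V}\gamma(x)$ is finite. Choose $x_0$ such that $\gamma=\gamma(x_0)>\frac12\gamma^*$, and put $\mbf A_0=\mbf A(x_0,1)$. Write the system as
\[
\partial_yY=\mbf A_0Y+\mbf r,\qquad \mbf r=(\mbf A-\mbf A_0)Y+\mbf f.
\]

(1) At $x_0$, we have $\mbf A-\mbf A_0=O(\e^{-2y})$ and $Y=O(\e^{(\gamma+1)y})$, and $\mbf f$ is bounded. So $\mbf r=O(\e^{(\gamma-\delta)y})$, where $\delta=\min(1,\gamma)$. Take an eigenbasis of $\mbf A_0$, with eigenvalues $\gamma_j$. Integrating each component gives
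\[
Y_j=c_j\e^{\gamma_jy}+O(y\,\e^{(\gamma-\delta)y})
\]
for some constants $c_j$. By the definition of $\gamma$, we have $c_j=0$ whenever $\gamma_j>\gamma$, and $c_j\neq0$ for some $j$ with $\gamma_j=\gamma$. This proves the first claim.

(2) Choose $\beta\in(\gamma^*,2\gamma)$ distinct from all the $\gamma_j$. Let $\pi_-$ and $\pi_+$ be the spectral projections of $\mbf A_0$ for the eigenvalues below and above $\beta$. For $y_0\geq0$, let $\mc B$ be the Banach space of continuous vector-valued functions $w$ on $[y_0,\infty)$ with finite norm $\sup\e^{-\beta y}|w(y)|$. The operator
\[
(\mc Gw)(y)=\int_{y_0}^y\e^{(y-\eta)\mbf A_0}\pi_-w(\eta)\,\d\eta-\int_y^\infty\e^{(y-\eta)\mbf A_0}\pi_+w(\eta)\,\d\eta
\]
is bounded on $\mc B$, with a bound independent of $y_0$. Since $\beta>\gamma^*$, each $Y(x,\cdot)$ belongs to $\mc B$. Moreover,
\begin{equation}\label{eq:Perron}
Y-\mc G(\mbf A-\mbf A_0)Y=\e^{(y-y_0)\mbf A_0}\pi_-Y(x,y_0)+\mc G\mbf f.
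\end{equation}
Indeed, the difference $w$ of the two sides lies in $\mc B$, solves $w'=\mbf A_0w$ and has $\pi_-w(y_0)=0$, so it vanishes.

For $y_0$ large and $x$ near $x_0$, the operator $\mc G(\mbf A-\mbf A_0)$ has norm less than one. Both this operator and the right-hand side of \eqref{eq:Perron} depend smoothly on $x$. Hence $x\mapsto Y(x,\cdot)$ is a smooth map into $\mc B$ near $x_0$. It follows that $\partial_xY(x_0,y)=O(\e^{\beta y})=o(\e^{2\gamma y})$. \qed

\end{document}
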